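\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}[lem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{eg}[lem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{{\boldsymbol{k}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Equally spaced hyperplanes and root systems]{Free arrangements of equally spaced hyperplanes, \\ a converse to the Edelman--Reiner conjecture}
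\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a free arrangement made of long families of equally spaced parallel hyperplanes, all of the same length, comes from a crystallographic root system. In the plane the lengths may differ, and a bound on the second Chern class of the logarithmic bundle already forces type $A_2$, $B_2$ or $G_2$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over a field $\kk$ of characteristic zero. An arrangement $\cA$ of hyperplanes of $\PP^n$ is {\it free} when its sheaf $\cT_\cA$ of logarithmic vector fields is a sum of line bundles, see \cite{OT}. In the plane we normalize $\cT_\cA$ as in \cite{FV}, so that exponents $(a,b)$ correspond to $\cO(-a)\oplus\cO(-b)$.

Which arrangements are free is poorly understood, even in the plane. Terao's conjecture predicts that the intersection lattice decides. It holds for up to $20$ complex lines \cite{AS} and fails in characteristic $11$ \cite{Ts}, and its analogue for the generic splitting type fails over $\C$ \cite{AAS}. Faenzi and Vall\`es \cite{FV} proved that $c_2(\cT_\cA)=ab$ implies freeness with exponents $a\le b$, where $a+b=|\cA|-1$, as soon as some point has multiplicity between $a$ and $b+1$. For nearly equal exponents, such a point lies on about half of the lines.

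The best known free arrangements with smaller pencils are the extended Catalan and Shi arrangements. One takes the positive roots $\alpha$ of a root system, replaces each hyperplane $\alpha=0$ by $k$ equally spaced translates, and adds the hyperplane at infinity. Their freeness was conjectured by Edelman and Reiner \cite{ER} and proved by Yoshinaga \cite{Y1}. Other choices of translates for a given root system are studied for instance in \cite{AFV}. The construction makes sense for any finite set of linear forms. It is the most natural way to try to extend a multiarrangement to a free arrangement, a problem raised in \cite{Y3}.

We prove that, for large $k$, it succeeds only for root systems. Given $N$ pairwise non-proportional linear forms and $k\ge k_0(N)$, one can choose $k$ consecutive translates of each so as to get a free arrangement if and only if the forms and their opposites are a crystallographic root system (Theorem \ref{converse}). No symmetry, reality or rationality is assumed.

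The heart of the matter is the plane. There we allow families of different lengths, each containing a proportion of the lines bounded away from $0$ and from $1/2$. We show that the inequality $4c_2\le c_1^2$ alone forces type $A_2$, $B_2$ or $G_2$, and imposes linear relations on the lengths (Theorem \ref{plane}).

The proof starts from the finite field method, see \cite{A1}, and \cite{Y2} for its relation with freeness. The method normally uses a large prime, which preserves the intersection lattice. We use instead a prime close to half the number of lines, and deduce from the bound on $c_2$ that the lattice is almost preserved. This produces a very tight covering of the real plane by strips, and we classify these coverings. For a root system, the pieces left between thinner strips are the shrunken alcoves of \cite{A2}.

We do not settle Terao's conjecture. Also, we do not treat families that are unequally spaced, and our thresholds are not explicit.

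\medskip

Section \ref{statement} contains the statement for the plane and reduces it to two propositions. These are proved in Section \ref{prime}, by counting modulo a prime, and in Section \ref{strips}, by studying the covering. Section \ref{higher} deals with arbitrary dimension.

\section{Line arrangements with equally spaced families}\label{statement}

Root systems are reduced and crystallographic, and may be reducible. For a set $\Phi$ of vectors we write $\pm\Phi=\Phi\cup(-\Phi)$.

\begin{dfn}
Let $\Phi=\{\alpha_1,\dots,\alpha_N\}$ be pairwise non-proportional linear forms spanning the dual of $\kk^n$, and let $\mu_1,\dots,\mu_N$ be positive integers. An arrangement in $\PP^n$ is {\it equally spaced of type $(\Phi,\mu)$} if it consists of the hyperplane at infinity and of the hyperplanes:
\[
\alpha_i=a_i+j,\qquad 1\le i\le N,\quad j=0,1,\dots,\mu_i-1,
\]
for some $a_1,\dots,a_N\in\kk$. We set $d=\mu_1+\dots+\mu_N$.
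\end{dfn}

The form $\alpha_i$ records both the direction and the spacing of the $i$-th family. For $n=2$ we have:
\begin{equation}\label{chern}
c_1(\cT_\cA)=-d,\qquad c_2(\cT_\cA)=\sum_{p}(\mult(\cA,p)-1),
\end{equation}
where $p$ runs over the multiple points in the affine plane. We write $c_2(\cA)$ for this number. If $\cA$ is free, then $4c_2(\cA)\le d^2$.

\begin{THM}\label{plane}
For any $\varepsilon>0$ there are $\delta>0$ and $d_0$ with the following property. Let $\cA$ be an equally spaced line arrangement of type $(\Phi,\mu)$, with $d\ge d_0$ and $\varepsilon d\le\mu_i\le(\frac12-\varepsilon)d$ for all $i$. Assume that $\cA$ is free, or just that $4c_2(\cA)\le(1+\delta)d^2$. Then:
\begin{enumerate}[i)]
\item the set $\pm\Phi$ is a root system of type $A_2$, $B_2$ or $G_2$;
\item we have $|\mu_i-\mu_j|\le\varepsilon d$ if $\alpha_i,\alpha_j$ are short roots of $B_2$, or roots of $G_2$ of the same length.
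\end{enumerate}
\end{THM}

\begin{eg}
In this range, no free arrangement has $5$ families or more than $6$. The spacing matters as much as the directions. Indeed $\{x,y,x+y,x-y\}$ gives arbitrarily large free arrangements, while $\{x,y,2x+2y,2x-2y\}$ does not.
\end{eg}

\begin{rmk}
By \eqref{chern}, adding lines does not decrease $c_2$. So the conclusion holds for $\cA$ as soon as it can be made free by adding at most $\delta d/3$ arbitrary lines (we may assume $\delta\le1$).
\end{rmk}

The theorem rests on the following notion.

\begin{dfn}
Let $\Phi$ generate a free abelian group of rank $2$. Any three of its elements satisfy a relation $n_i\alpha_i+n_j\alpha_j+n_l\alpha_l=0$, with non-zero integer coefficients of greatest common divisor $1$. Real weights $w_1,\dots,w_N$, with $0<w_i<\frac12$ and $\sum w_i=1$, are {\it admissible} if for all these relations:
\begin{equation}\label{admissible}
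|n_i|w_i+|n_j|w_j+|n_l|w_l\le1.
\end{equation}
\end{dfn}

\begin{prop}\label{counting}
Consider a sequence of equally spaced line arrangements, with $N$ fixed, $d\to\infty$ and $\mu_i/d\to w_i$, where $0<w_i<\frac12$. Then $\liminf 4c_2(\cA)/d^2\ge1$. If equality holds then, along a subsequence, $\Phi$ is constant up to linear isomorphism, it generates a group of rank $2$, and $w$ is admissible.
\end{prop}

\begin{prop}\label{classification}
If $\Phi$ carries admissible weights, then $\pm\Phi$ is a root system of type $A_2$, $B_2$ or $G_2$. The weights agree on the short roots of $B_2$, and on roots of $G_2$ of the same length.
\end{prop}

\begin{proof}[Proof of Theorem \ref{plane}]
If the theorem fails for some $\varepsilon$, there is a sequence of counterexamples with $d\to\infty$ and $\limsup4c_2(\cA)/d^2\le1$. Since $N\le1/\varepsilon$, we may assume that $N$ is constant and that each $\mu_i/d$ converges. By the two propositions, infinitely many terms of the sequence satisfy both conclusions, which is absurd.
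\end{proof}

\section{Counting modulo a prime close to $d/2$}\label{prime}

Set $\beta_i=\alpha_i-a_i$, so that the $i$-th family is given by $\beta_i=j$, with $0\le j<\mu_i$. We first note that three families have many triple points only if they satisfy a small integral relation.

\begin{lem}\label{triple}
Suppose that $s>d$ affine points lie on a line of each of the first three families. Then there is a non-zero $n\in\Z^3$ such that $n_1\beta_1+n_2\beta_2+n_3\beta_3$ is a constant integer, and $|n_i|\le2d^2/(s-2)$ for $i=1,2,3$.
\end{lem}

\begin{proof}
In the coordinates $(\beta_1,\beta_2)$, the $s$ points lie in $\{0,\dots,d-1\}^2$, so they are not collinear. As $\beta_3$ is integral at all of them, it is a rational affine function of $\beta_1,\beta_2$. This gives the relation, with $n$ primitive. The points then lie in a coset of a subgroup of index $|n_3|$ of $\Z^2$. They are the vertices of a triangulation of their convex hull with at least $s-2$ triangles, each of area at least $|n_3|/2$. Hence $(s-2)|n_3|\le2d^2$. The other two bounds follow by symmetry.
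\end{proof}

\begin{proof}[Proof of Proposition \ref{counting}]
We may assume that $4c_2(\cA)/d^2$ converges to its lower limit. Call a triple of indices {\it resonant} if there is a fixed non-zero $n\in\Z^N$, supported on it, such that $\sum n_i\beta_i$ is a constant integer for all terms of the sequence. After passing to a subsequence, we may assume that for any other triple each given $n\ne0$ has this property only finitely often. By Lemma \ref{triple}, a non-resonant triple of families has $o(d^2)$ triple points.

Let $R\subset\Z^N$ be the saturation of the subgroup generated by the vectors $n$ of the resonant triples. For $n\in R$, the function $\sum n_i\beta_i$ is a constant $C(n)\in\frac1M\Z$, where $M$ does not depend on $n$ or on the term of the sequence. The group $\Gamma=\Z^N/R$ is free. The images $e_1,\dots,e_N\in\Gamma$ of the standard basis are pairwise independent, because the $\alpha_i$ are. Three of them are dependent if and only if the triple is resonant.

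Call {\it block} a maximal set of indices whose vectors $e_i$ span a group of rank $2$. Given a block and an affine point $p$, consider the lines through $p$ that belong to the families of the block. If there are at least two, we call this set of lines a {\it star}. Two non-parallel lines lie in exactly one star. Apart from $o(d^2)$ exceptions, the lines through an affine multiple point form a single star. So \eqref{chern} gives:
\begin{equation}\label{stars}
c_2(\cA)=\sum_{S\text{ star}}(|S|-1)+o(d^2).
\end{equation}

By the prime number theorem, we can choose a prime $q=(\frac12+o(1))d$. For large $d$ we have $q>M$ and $q>\mu_i$ for all $i$, and independent subsets of $\{e_i\}$ stay independent in $\Gamma/q\Gamma$. Set:
\[
T=\{x\in\F_q^N\mid n\cdot x\equiv C(n)\text{ for all }n\in R\}.
\]
Since $R$ is a direct summand of $\Z^N$, the set $T$ is a torsor under $\Hom(\Gamma,\F_q)$. Pick $x\in T$ uniformly at random. The coordinates indexed by an independent subset of $\{e_i\}$ are then independent and uniform in $\F_q$.

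Say that the line $\beta_i=j$ of $\cA$ is {\it active} if $x_i\equiv j$. Each family has at most one active line, and the number $s(x)$ of active lines has mean $d/q$. Say that $x$ is {\it bad} if there are three active lines that do not lie in one star.

\begin{claim}\label{bad}
We have $c_2(\cA)\ge q(d-q)+q^2\Pr(x\text{ is bad})-o(d^2)$.
\end{claim}

To prove this, take three lines $\beta_i=j_i$ of a star, and let $n\in R$ be the primitive vector supported on their indices. Evaluating at their common point gives $n\cdot j=C(n)$, so $n\cdot(x-j)\equiv0$. The three entries of $n$ are non-zero modulo $q$. Therefore, if two lines of a star are active, so are all the others, and this happens with probability $q^{-2}$. The sum in \eqref{stars} is thus $q^2$ times the mean of:
\[
g(x)=\sum_{S\text{ active star}}(|S|-1).
\]
Given an active line, the active stars containing it contribute $s(x)-1$ to $g(x)$. If three active lines are not in one star, apply this to the first of them: the star of the other two contributes at least $1$ more. So $g(x)\ge s(x)-1$ always, and $g(x)\ge s(x)$ if $x$ is bad. Taking means gives the claim.

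\medskip

As $q(d-q)=(\frac14+o(1))d^2$, the first assertion of the proposition follows. Assume now that $4c_2(\cA)/d^2\to1$. Then $\Pr(x\text{ is bad})\to0$.

If $e_i,e_j,e_l$ were independent, all three families would have an active line with probability $\mu_i\mu_j\mu_l/q^3\to8w_iw_jw_l>0$, and $x$ would then be bad. So $\Gamma$ has rank $2$. The fixed group $R$ then spans all linear relations among the $\alpha_i$. Hence $\Phi$ is constant up to linear isomorphism, and generates a group isomorphic to $\Gamma$.

It remains to check \eqref{admissible}, say for the primitive relation $n$ among $\alpha_1,\alpha_2,\alpha_3$. The triple $(x_1,x_2,x_3)$ is uniform among the $q^2$ solutions of $n\cdot x\equiv C(n)$. Let $B=\prod_{i=1}^3[0,\mu_i-1]\subset\R^3$. Each integral $j\in B$ with
\begin{equation}\label{wrap}
n\cdot j\equiv C(n)\pmod q,\qquad n\cdot j\ne C(n),
\end{equation}
gives three non-concurrent lines, which are all active with probability $q^{-2}$. These events are disjoint, so there are $o(q^2)$ such points $j$.

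Suppose that $\sum|n_i|w_i>1$. Then for some fixed $\eta>0$ and all large $d$, the image of $B$ under $j\mapsto n\cdot j$ is an interval of length at least $(2+2\eta)q$. This interval contains two integers congruent to $C(n)$ at distance at least $\eta q$ from its ends. One of them, say $h$, differs from $C(n)$. The plane $n\cdot j=h$ meets $B$ in a polygon that contains a disc of radius $cq$, with $c>0$ fixed. Since $n$ is primitive, the integral points of this plane form a coset of a fixed lattice of rank $2$. So the number of solutions of \eqref{wrap} is at least a fixed positive multiple of $q^2$, a contradiction.
\end{proof}

\section{Covering the plane by strips}\label{strips}

In this section we prove Proposition \ref{classification}. Fix admissible weights $w$ on $\Phi$, and note that $N\ge3$. We regard the $\alpha_i$ as linear forms on $\R^2$. Let $\Lambda$ be the lattice of points where they are all integral, and normalize the area so that $\R^2/\Lambda$ has area $1$.

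Let $\cP$ be the periodic arrangement of all lines $\alpha_i=j$, with $j\in\Z$. We say that such a line has {\it direction} $i$, and we give it the weight $w_i$. For $0\le t\le1$, its {\it $t$-strip} is the open set $|\alpha_i-j|<tw_i$. A {\it strip} is a $1$-strip. Admissibility has two consequences.
\begin{enumerate}[(a)]
\item\label{parallel} The strips of distinct parallel lines have disjoint closures, since $2w_i<1$.
\item\label{meet} If the strips of three lines $\alpha_i=j_i$ have a common point, then the lines are concurrent. Indeed $|\sum n_ij_i|<\sum|n_i|w_i\le1$, so the integer $\sum n_ij_i$ is zero.
\end{enumerate}

\subsection{The chambers shrink to points simultaneously}

Let $K$ be a closed chamber of $\cP$. We write each line of $\cP$ as $\ell=0$, where $\ell=\pm(\alpha_i-j)$ is non-negative on $K$, and we write $w_\ell$ for its weight.

\begin{lem}\label{centre}
There is a point $z_K\in K$ such that $\ell(z_K)=w_\ell$ if $\ell$ supports a side of $K$, and $\ell(z_K)>w_\ell$ for all other lines of $\cP$.
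\end{lem}

\begin{proof}
Let $u(t)$ be the area of the part of $\R^2/\Lambda$ that lies in no $t$-strip.

\begin{claim}\label{area}
We have $u(t)=(1-t)^2$ for $0\le t\le1$.
\end{claim}

Let $s$ count the $t$-strips containing a given point. Then $u(t)$ is the integral of $1-s+(s-1)_+$, and the integral of $s$ is $\sum2tw_i=2t$. For a vertex $v$ of $\cP$, let $s_v$ count only the $t$-strips of lines through $v$. By \eqref{parallel} and \eqref{meet} we have $(s-1)_+=\sum_v(s_v-1)_+$. The integral of $(s_v-1)_+$ over $\R^2$ is finite and homogeneous of degree $2$ in $t$. Summing over the vertices modulo $\Lambda$, we get $u(t)=1-2t+\kappa t^2$ for some constant $\kappa$. Now $u(1)\ge0$ gives $\kappa\ge1$. As $u$ is non-increasing, $u'(1)\le0$, which gives $\kappa\le1$. The claim follows.

\medskip

The uncovered part of $K$ is the convex set $K_t$ defined by $\ell\ge tw_\ell$ for all $\ell$. Only finitely many of these inequalities matter. Let us check that $K_1\ne\emptyset$. Otherwise, let $t\in(0,1)$ be maximal with $K_t\ne\emptyset$, and take $z\in K_t$. By maximality, $0$ is in the convex hull of the linear parts of the $\ell$ such that $\ell(z)=tw_\ell$. So a positive combination of at most three of these $\ell$ is constant, and the constant is positive, as one sees at $z$. But $z$ lies in their strips, so the lines have a common point by \eqref{parallel} and \eqref{meet}. This is a contradiction.

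Choose $z_K\in K_1$. By convexity $K_t$ contains $(1-t)K+tz_K$, whose area is $(1-t)^2$ times that of $K$. Summing over the chambers modulo $\Lambda$ and using Claim \ref{area}, we get:
\[
K_t=(1-t)K+tz_K,\qquad 0<t<1.
\]
So if $\ell$ supports a side of $K$, then $K_t$ has a side on the line $\ell=t\ell(z_K)$. Among the inequalities defining $K_t$, the strongest with this inward normal is $\ell\ge tw_\ell$. Hence $\ell(z_K)=w_\ell$.

Finally, suppose that $\ell(z_K)=w_\ell$ for a line $\ell$ supporting no side. By \eqref{parallel}, this line and the sides of $K$ are pairwise non-parallel. Denote linear parts by a bar. Then $\bar\ell$ is in the open cone spanned by $\bar\ell_1,\bar\ell_2$, for two consecutive sides meeting at a vertex $v$ of $K$. Near $z_K$, the strips of $\ell$ and of the sides are open half-planes with $z_K$ on their boundary. Three of these half-planes meet unless $0$ is in the convex hull of the three linear parts. So \eqref{meet}, applied to $\ell,\ell_1,\ell_2$, shows that $\ell$ passes through $v$.

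A third side $\ell_3$ avoids $v$. By \eqref{meet}, applied to $\ell,\ell_1,\ell_3$ and to $\ell,\ell_2,\ell_3$, the form $-\bar\ell_3$ lies in the open cone spanned by $\bar\ell,\bar\ell_1$ and in the one spanned by $\bar\ell,\bar\ell_2$. This is impossible, since the two cones are disjoint.
\end{proof}

\begin{lem}\label{along}
The following statements hold.
\begin{enumerate}[i)]
\item\label{double} At all double points on a given line of $\cP$, the second line has the same direction.
\item\label{basis} Two elements of $\pm\Phi$ that are consecutive in the angular order form a basis of the group $\Z\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a line $L$ of $\cP$, given by $\alpha_i=j$. Use coordinates $(x,y)$ with $y=(\alpha_i-j)/w_i$, where $x$ is a linear form depending only on $i$. A line of direction $l\ne i$ through $(\xi,0)$ has strip:
\[
|x-\xi-\sigma_ly|<h_l.
\]
The numbers $\sigma_l$ and $h_l$ depend only on $i$ and $l$, and the $\sigma_l$ are distinct. For a vertex $v\in L$, let $l$ and $l'$ be the directions of the other lines through $v$ with the largest and the smallest $\sigma$. Set:
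\[
P_v=h_l+\sigma_l,\qquad Q_v=h_{l'}-\sigma_{l'}.
\]

Let $v=(\xi,0)$ and $v'=(\xi',0)$ be consecutive vertices, with $\xi<\xi'$. Let $K$ and $K'$ be the chambers above and below the segment $[v,v']$. Applying Lemma \ref{centre} to this side and to the two adjacent ones, we get:
\[
z_K=(\xi+P_v,1)=(\xi'-Q_{v'},1),\qquad z_{K'}=(\xi+Q_v,-1)=(\xi'-P_{v'},-1).
\]
Hence $P_v+Q_{v'}=Q_v+P_{v'}$, that is, {\it $P_v-Q_v$ is constant along $L$}. At a double point this difference equals $2\sigma_l$, which proves \eqref{double}.

Now take $j=0$ and let $v$ be the origin, where all directions are present. Let $i^+$ and $i^-$ be the directions with the largest and the smallest $\sigma$. They are the two neighbours of $i$ in the cyclic order of directions. The strict inequalities of Lemma \ref{centre}, for $K$ and $K'$, read:
\[
h_l+\sigma_l<h_{i^+}+\sigma_{i^+}\quad(l\ne i,i^+),\qquad h_l-\sigma_l<h_{i^-}-\sigma_{i^-}\quad(l\ne i,i^-).
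\]
Therefore, on any line of direction $i$, the maximum of $P_v$ is attained exactly at the crossings with direction $i^+$, and the maximum of $Q_v$ exactly at the crossings with direction $i^-$. As $P_v-Q_v$ is constant, these are the same points. In other words:
\[
\{\alpha_i\in\Z,\ \alpha_{i^+}\in\Z\}=\{\alpha_i\in\Z,\ \alpha_{i^-}\in\Z\}.
\]
So all pairs of neighbouring directions define the same lattice. Every $\alpha_l$ is integral on it, hence it equals $\Lambda$. This is \eqref{basis}.
\end{proof}

\subsection{Unimodular cycles}

A {\it cycle of size $m\ge2$} is a centrally symmetric set of $2m$ vectors $\gamma_1,\dots,\gamma_{2m}$ of $\Z^2$, indexed cyclically in the angular order, such that $\det(\gamma_i,\gamma_{i+1})=1$ for all $i$. These objects are classical, see \cite{CC,CH}. We have:
\[
\gamma_{i-1}+\gamma_{i+1}=b_i\gamma_i,\qquad b_i=\det(\gamma_{i-1},\gamma_{i+1}),\qquad\det(\gamma_{i-1},\gamma_{i+2})=b_ib_{i+1}-1.
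\]
A cycle of size $2$ is $A_1\times A_1$, and a cycle of size $3$ is $A_2$. For $m\ge4$ both determinants are positive, so:
\begin{equation}\label{product}
b_i\ge1,\qquad b_ib_{i+1}\ge2.
\end{equation}
The {\it subdivision} of a cycle is obtained by inserting all sums $\gamma_i+\gamma_{i+1}$. The subdivisions of $A_1\times A_1$ and $A_2$ are $B_2$ and $G_2$.

\begin{proof}[Proof of Proposition \ref{classification}]
By Lemma \ref{along}, the set $\pm\Phi$ is a cycle of size $N$. If $N=3$ we are done, so let $N\ge4$.

Let $2m$ be the number of vertices of the convex hull of $\pm\Phi$. The polar polygon $\Pi=\{|\alpha_i|\le1\text{ for all }i\}$ has $2m$ vertices and $2m$ sides, and its sides lie on lines of $\cP$. The only lines of $\cP$ meeting its interior are those through the origin, which form $2N$ rays. A ray that leaves $\Pi$ through the relative interior of a side does so at a double point of $\cP$. By Lemma \ref{along}, this happens at most once on each side. Hence $2N\le4m$.

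On the other hand, a vector of the cycle $\pm\Phi$ with coefficient $b_i\ge2$ lies in the convex hull of $0$ and its two neighbours. So the vertices of the hull have coefficient $1$, and by \eqref{product} no two of them are consecutive. It follows that $N=2m$, and that vertices and non-vertices alternate. Thus $\pm\Phi$ is the subdivision of a cycle $(\gamma_i)$ of size $m$, and the vertices of the hull are the sums $\gamma_i+\gamma_{i+1}$.

From now on $b_i$ denotes the coefficients of this smaller cycle. Strict convexity at $\gamma_i+\gamma_{i+1}$ gives:
\[
0<\det(\gamma_{i+1}-\gamma_{i-1},\gamma_{i+2}-\gamma_i)=4-b_ib_{i+1}.
\]
If $m=2$ or $m=3$, then $\pm\Phi$ is $B_2$ or $G_2$. Suppose that $m\ge4$. Then $b_ib_{i+1}\in\{2,3\}$, so the $b_i$ are alternately equal to $1$ and to an element of $\{2,3\}$. Hence $(\gamma_i)$ is in turn the subdivision of a cycle with coefficients in $\{0,1\}$, which has size $2$ or $3$ by \eqref{product}. So $\pm\Phi$ is the subdivision of $B_2$ or of $G_2$.

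Let us exclude these two cases. Averaging over the Weyl group preserves admissibility. We may thus assume that the weights take a value $a$ on the short roots, $b$ on the long roots, and $c$ on the inserted vectors.

For $B_2$, take the short roots $(1,0)$ and $(0,1)$ as a basis. The vectors $p=(2,1)$, $r=(-1,2)$ and $(1,2)$ are inserted ones, and we have:
\[
5\,(1,0)=2p-r,\qquad5\,(1,1)=3p+r,\qquad5\,(1,2)=4p+3r.
\]
By \eqref{admissible}, each of $5a+3c$, $5b+4c$ and $12c$ is at most $1$. We reach the contradiction:
\[
1=2a+2b+4c=\tfrac25(5a+3c)+\tfrac25(5b+4c)+\tfrac1{10}(12c)\le\tfrac9{10}.
\]

For $G_2$, take as a basis two short roots at an angle of $\pi/3$. The vectors $p=(2,1)$, $r=(-2,3)$ and $(1,2)$ are inserted ones, and we have:
\[
8\,(1,0)=3p-r,\qquad8\,(1,1)=5p+r,\qquad8\,(1,2)=7p+3r.
\]
This time the contradiction is:
\[
1=3a+3b+6c=\tfrac38(8a+4c)+\tfrac38(8b+6c)+\tfrac18(18c)\le\tfrac78.
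\]

We are left with the statement on weights. For $B_2$, the relation $2x=(x+y)+(x-y)$ and $\sum w_i=1$ give $w_x\le w_y$, and the reverse inequality holds by symmetry. For $G_2$, write the short roots as $\pm s_i$ with $s_1+s_2+s_3=0$, and the long roots as $\pm l_i$ with $l_i=s_{i+1}-s_{i+2}$. For $j\ne i$ we have $3s_i=\pm(2l_j+l_i)$, so:
\[
3w_{s_i}+2w_{l_j}+w_{l_i}\le1.
\]
The six left-hand sides add up to $6$, so all six are equalities. Hence the $w_{l_j}$ are equal, and then so are the $w_{s_i}$.
\end{proof}

\section{Catalan and Shi arrangements in any dimension}\label{higher}

\begin{THM}\label{converse}
For any $N$ there is $k_0$ with the following property. Let $\Phi$ be a set of $N$ pairwise non-proportional linear forms spanning the dual of $\kk^n$, and let $k\ge k_0$. The following are equivalent:
\begin{enumerate}[i)]
\item\label{free} some equally spaced arrangement of type $(\Phi,(k,\dots,k))$ is free;
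\item\label{root} the set $\pm\Phi$ is a root system.
\end{enumerate}
\end{THM}

The implication from \eqref{root} to \eqref{free} holds for all $k\ge1$, and is Yoshinaga's theorem \cite{Y1}. For each positive root $\alpha$ one takes the hyperplanes $\alpha=j$, with $-e\le j\le e$ if $k=2e+1$, and with $-e<j\le e$ if $k=2e$.

For the converse we use three facts on a free arrangement. Its localizations are free \cite[Theorem 4.37]{OT}. The roots of its characteristic polynomial are its exponents \cite[Theorem 4.137]{OT}. The linear relations among the equations of its hyperplanes are spanned by relations with three terms \cite{Yu}.

Let $\cA$ be as in \eqref{free}, with $k$ large in terms of $N$. For a subspace $U$ spanned by elements of $\Phi$, let $\cA_U$ be the equally spaced arrangement in $\PP^{\dim U}$ given by the families of $\Phi\cap U$. It is a localization of $\cA$ along a flat at infinity, so it is free. Set $m_U=|\Phi\cap U|$. If $U$ is a plane, then $\pm\Phi\cap U$ is a root system. This is clear for $m_U=2$, and follows from Theorem \ref{plane} for $m_U\ge3$.

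The next lemma uses the equality case of an inequality of Langer \cite{La}. The argument through a balanced Hermitian form is borrowed from de Borbon and Panov \cite{BP}, and the existence of this form is an instance of the theorem of Kempf and Ness \cite{KN}.

\begin{lem}\label{three}
If $W$ is a $3$-dimensional subspace spanned by elements of $\Phi$, then $\pm\Phi\cap W$ is a root system.
\end{lem}

\begin{proof}
We may assume that $\Phi\subset W$. Since only finitely many scalars are involved, we may also assume that $\kk=\C$. Below, $U$ runs over the planes spanned by two elements of $\Phi$. Let $m$ be the largest $m_U$, attained at $U_0$, and set $r=N-m$. If $r=1$, then $\pm\Phi$ is the product of $A_1$ and a root system of rank $2$. So let $r\ge2$, which forces $N\ge4$.

The logarithmic derivations that annihilate the equation of the hyperplane at infinity form a free module, with generators of degrees $d_1\le d_2\le d_3$. Comparing coefficients in the characteristic polynomial, we get $d_1+d_2+d_3=Nk$ and:
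\begin{equation}\label{second}
d_1d_2+d_1d_3+d_2d_3=\sum_Uc_2(\cA_U)\ge\frac{k^2}4\Big(\sum_Um_U^2-o(1)\Big).
\end{equation}
Here we used Proposition \ref{counting} for $m_U\ge3$, and $c_2(\cA_U)=k^2$ for $m_U=2$. The error tends to $0$ as $k\to\infty$, uniformly for bounded $N$.

\begin{claim}
We have $m<2N/3$.
\end{claim}

Suppose instead that $r\le N/3$. Take a non-zero constant vector field that annihilates $U_0$, and multiply it by the equations of the $rk$ hyperplanes of the families outside $U_0$. The result is logarithmic, so $d_1\le rk$. The left-hand side of \eqref{second} is at most $d_1(Nk-d_1)+\frac14(Nk-d_1)^2$, which increases with $d_1$ for $d_1\le Nk/3$. For large $k$ we deduce:
\[
\sum_{U\ne U_0}m_U^2\le4rm.
\]
Now a plane $U\ne U_0$ containing one element of $\Phi\cap U_0$ and $j$ other elements contributes $(j+1)^2\ge4j$, and these numbers $j$ add up to $rm$. The plane spanned by two elements outside $U_0$ either has $j\ge2$, or is not among the planes just counted. In both cases the sum exceeds $4rm$, and the claim is proved.

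\medskip

Consider $\sum_{\alpha\in\Phi}\log h(\alpha,\alpha)$ as a function of a positive definite Hermitian form $h$ on $W$, of determinant $1$ in a fixed basis. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $h$. By compactness, every plane of $W$ is uniformly far from at least $N-m$ elements of $\Phi$, and every line is uniformly far from at least $N-1$. So, up to an additive constant, the function is bounded below by:
\[
(N-m)\log\lambda_1+(m-1)\log\lambda_2+\log\lambda_3=\Big(\frac{2N}3-m\Big)\log\frac{\lambda_1}{\lambda_2}+\Big(\frac N3-1\Big)\log\frac{\lambda_2}{\lambda_3}.
\]
Both coefficients are positive, so the function attains a minimum at some $h$. Let $\pi_\alpha$ be the $h$-orthogonal projection onto $\C\alpha$. The vanishing of the derivative at $h$ says that $\sum_\alpha\pi_\alpha=\frac N3\mathrm{Id}$.

Set $\pi_U=\sum_{\alpha\in\Phi\cap U}\pi_\alpha$. We have $\tr(\pi_U^2)\ge m_U^2/2$, with equality if and only if $\pi_U$ is scalar on $U$. Using $\sum_Um_U(m_U-1)=N(N-1)$, we get:
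\[
\frac{N^2}3=\sum_{\alpha,\beta}\tr(\pi_\alpha\pi_\beta)=N+\sum_U\big(\tr(\pi_U^2)-m_U\big)\ge N^2-\frac12\sum_Um_U^2.
\]
So $\sum_Um_U^2\ge4N^2/3$. But the left-hand side of \eqref{second} is at most $(Nk)^2/3$, which gives the opposite inequality for large $k$. Hence every $\pi_U$ is scalar on $U$.

If $m_U=2$, this means that the two elements of $\Phi\cap U$ are orthogonal. If $m_U\ge3$, let $h'$ be a positive definite Hermitian form on $U$ invariant under the Weyl group of $\pm\Phi\cap U$. By Schur's lemma, the sum of the $h'$-orthogonal projections is scalar too. Diagonalize $h$ and $h'$ simultaneously on $U$, in coordinates $(x,y)$. Up to scalars, both give critical points of:
\[
t\mapsto\sum_{\alpha\in\Phi\cap U}\log\big(e^t|x(\alpha)|^2+e^{-t}|y(\alpha)|^2\big).
\]
This function is strictly convex since $m_U\ge3$, so $h$ is proportional to $h'$ on $U$.

In both cases, for $\alpha\in\Phi\cap U$ the reflection $\mathrm{Id}-2\pi_\alpha$ acts on $U$ as the reflection of the root system $\pm\Phi\cap U$. Therefore it preserves $\pm\Phi$ and moves each element by an integral multiple of $\alpha$. So $\pm\Phi$ is a root system.
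\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Assume \eqref{free}, and fix $\alpha\in\Phi$. Set $\alpha^\vee(\alpha)=2$. For any other $\beta\in\Phi$, let $\alpha^\vee(\beta)\in\Z$ be the Cartan integer of the root system cut out by $\pm\Phi$ on the plane of $\alpha$ and $\beta$. Then $\beta-\alpha^\vee(\beta)\alpha\in\pm\Phi$ for all $\beta\in\Phi$. So it suffices to show that $\alpha^\vee$ extends to a linear function, that is, that it respects all linear relations in $\Phi$.

The terms of a relation among three elements of $\Phi$, together with $\alpha$, span a space of dimension at most $3$. By Lemma \ref{three} and the case of planes, $\pm\Phi$ meets this space in a root system. There $\alpha^\vee$ agrees with the coroot of $\alpha$, so it respects the relation.

Let $z=0$ be the hyperplane at infinity. An arbitrary relation among the $\alpha_i$ lifts to a relation among the forms $\alpha_i-a_iz$ and $z$. Since $\cA$ is free, the lift is a sum of relations with three terms among the equations of $\cA$. Setting $z=0$, we write the given relation as a sum of relations among at most three elements of $\Phi$. Hence $\alpha^\vee$ respects it, and $\pm\Phi$ is a root system.
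\end{proof}

\begin{thebibliography}{AFV16}

\bibitem[AFV16]{AFV} T.~Abe, D.~Faenzi, J.~Vall\`es, {\it Logarithmic bundles of deformed Weyl arrangements of type $A_2$}, Bull. Soc. Math. France 144 (2016), 745--761.

\bibitem[AAS26]{AAS} C.~Anghel, C.~Anghel, R.~Stan, {\it Counterexamples to the generalized Terao conjecture for $21$ lines}, arXiv:2612.11666.

\bibitem[AS26]{AS} C.~Anghel, R.~Stan, {\it The generic splitting type and Terao's conjecture for arrangements of at most twenty lines}, arXiv:2612.47159.

\bibitem[Ath96]{A1} C.~A.~Athanasiadis, {\it Characteristic polynomials of subspace arrangements and finite fields}, Adv. Math. 122 (1996), 193--233.

\bibitem[Ath04]{A2} C.~A.~Athanasiadis, {\it Generalized Catalan numbers, Weyl groups and arrangements of hyperplanes}, Bull. London Math. Soc. 36 (2004), 294--302.

\bibitem[BP]{BP} M.~de Borbon, D.~Panov, {\it The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, preprint.

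\bibitem[CC73]{CC} J.~H.~Conway, H.~S.~M.~Coxeter, {\it Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973), 87--94 and 175--183.

\bibitem[CH11]{CH} M.~Cuntz, I.~Heckenberger, {\it Reflection groupoids of rank two and cluster algebras of type $A$}, J. Combin. Theory Ser. A 118 (2011), 1350--1363.

\bibitem[ER96]{ER} P.~H.~Edelman, V.~Reiner, {\it Free arrangements and rhombic tilings}, Discrete Comput. Geom. 15 (1996), 307--340.

\bibitem[FV14]{FV} D.~Faenzi, J.~Vall\`es, {\it Logarithmic bundles and line arrangements, an approach via the standard construction}, J. London Math. Soc. 90 (2014), 675--694.

\bibitem[KN79]{KN} G.~Kempf, L.~Ness, {\it The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Lan03]{La} A.~Langer, {\it Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

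\bibitem[OT92]{OT} P.~Orlik, H.~Terao, {\it Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Tsu26]{Ts} S.~Tsujie, {\it A counterexample to Terao's conjecture for free hyperplane arrangements over $\F_{121}$}, arXiv:2611.35004.

\bibitem[Yos04]{Y1} M.~Yoshinaga, {\it Characterization of a free arrangement and conjecture of Edelman and Reiner}, Invent. Math. 157 (2004), 449--454.

\bibitem[Yos06]{Y2} M.~Yoshinaga, {\it Free arrangements over finite field}, Proc. Japan Acad. Ser. A 82 (2006), 179--182.

\bibitem[Yos10]{Y3} M.~Yoshinaga, {\it On the extendability of free multiarrangements}, Progr. Math. 283, Birkh\"auser, 2010, 273--281.

\bibitem[Yuz93]{Yu} S.~Yuzvinsky, {\it The first two obstructions to the freeness of arrangements}, Trans. Amer. Math. Soc. 335 (1993), 231--244.

\end{thebibliography}

\end{document}
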